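\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\gL}{\Lambda}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Urns when Unstable: Rare Events and Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balls are added to $d+1$ urns with probabilities given by a smooth function of the current proportions. We ask how unlikely it is that such a process is still in an unstable regime at time $n$, and what it has been doing meanwhile. Under a shadowing condition, the probability is bounded above and below by the volume of the initial points whose orbits under the mean differential equation do nearly the same thing up to time $\ln n$. For structurally stable equations this yields a large deviation principle at speed $\ln n$, in which the finite values of the rate function are given by topological pressures. Near an equilibrium we obtain exact asymptotics, down to single lattice points, and a conditional functional limit law in which the unstable part of the spectrum is reflected. No continuous time embedding is needed, and the main estimates hold for general stochastic approximations with step $1/n$.
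\end{abstract}

\maketitle

\section{Model and Summary of Results}\label{sec:model}

Take $d+1$ urns with one ball in each, and let further balls arrive one at a time. When there are $n$ balls in all, let $x_n$ list the proportions in the first $d$ urns. This is a point of the simplex $\Delta\subset\R^d$. The next ball goes to urn $i\le d$ with probability $f_i(x_n)$, and otherwise to the last urn, where $f:\Delta\to\Delta$ is the feedback function. Thus
\begin{gather}
x_{n+1}=x_n+\frac{1}{n+1}\bigl(F(x_n)+\xi_{n+1}\bigr),\label{sa1}\\
|\xi_{n+1}|\le C,\qquad \E[\xi_{n+1}\mid\cF_n]=0,\qquad \E[\xi_{n+1}\xi_{n+1}\T\mid\cF_n]=Q(x_n),\label{sa2}
\end{gather}
with $F(x)=f(x)-x$ and $Q=\operatorname{diag}f-ff\T$.

More generally, we consider any adapted process satisfying \eqref{sa1}--\eqref{sa2}, where $F$ and $Q\ge0$ are $C^3$ functions on $\R^d$. We take $F$ and $Q$ to have compact support, which is no restriction for events that confine the process to a compact set. This covers, for example, stochastic gradient schemes with steps $a/(n+1)$ and bounded noise whose covariance is a smooth function of the position. Let $\Phi_t$ be the flow of $\dot x=F(x)$.

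On the time scale $t=\ln n$ the process tracks this flow, and it almost surely avoids linearly unstable equilibria and periodic orbits \cite{Pe,BH,B99,RT}. These theorems say that the probability of lingering there tends to zero. Janson, Sen and Spencer \cite{JSS} found out how fast in the case
\begin{equation}\label{power}
d=1,\qquad f(x)=\frac{x^\alpha}{x^\alpha+(1-x)^\alpha},\qquad \alpha>1.
\end{equation}
They showed that a tie at time $2n$ has probability $\sim Cn^{-\alpha}$, and they described the path conditioned on the tie. Their proofs give each urn its own independent clock \cite{Da}, which is not possible for general $f$. We take up both questions in any dimension and for general feedback.

The exponents come from ergodic theory. A \emph{basic set} is a hyperbolic equilibrium, or a compact, transitive, locally maximal hyperbolic set of the flow. The \emph{pressure} of a basic set $\gL$ is
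\begin{equation}\label{pressure}
P(\gL)=\sup_\nu\bigl(\operatorname{ent}(\nu)-\chi^+(\nu)\bigr)\le0 .
\end{equation}
Here $\nu$ ranges over the ergodic invariant measures on $\gL$, $\operatorname{ent}(\nu)$ is the entropy, and $\chi^+(\nu)$ is the sum of the positive Lyapunov exponents. For an equilibrium $p$, $-P$ is the sum of the positive real parts of the eigenvalues of $F'(p)$. In \eqref{power}, the point $1/2$ has $P=1-\alpha$.

Call an urn process \emph{structurally stable} if $f$ is $C^3$, maps $\Delta$ into its interior, and the flow in $\Delta$ satisfies Axiom A and strong transversality. That is, the nonwandering set consists of finitely many basic sets, and stable and unstable manifolds meet transversally. With two or three urns this holds for generic $f$ with values in the interior; see \cite{BH}. With four or more urns the basic sets can be chaotic.

\begin{theorem}\label{T1}
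For a structurally stable urn process, set
\begin{equation}\label{rate}
I(x)=\min\bigl\{-P(\gL):\ \gL\text{ a basic set with }x\in\overline{W^u(\gL)}\bigr\},
\end{equation}
where $W^u(\gL)$ is the unstable set of $\gL$ and $\min\emptyset=\infty$. Then, for closed $E$ and open $O$,
\[
\limsup_{n\to\infty}\frac{\ln\Pr[x_n\in E]}{\ln n}\le-\inf_EI,\qquad
\liminf_{n\to\infty}\frac{\ln\Pr[x_n\in O]}{\ln n}\ge-\inf_OI .
\]
\end{theorem}

Thus the cheapest way to be near $x$ at a late time is to wait at the least repelling basic set upstream of $x$ and to leave it at the last moment. Large deviations at speed $n$, obtained for two urns by Franchini \cite{Fr}, do not detect any of this, since their rate is zero wherever $I$ is finite.

Theorem \ref{T1} follows from a comparison that applies to every event, and not only to events at the final time. It requires the following linear shadowing condition.

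\begin{define}\label{Dreg}
A compact set $D$ is \emph{regular}, with exponent $\mu\in(0,\frac12)$, if there is a $C$ with this property. Whenever $\Phi_j(z)\in D$ for $j=0,\dots,J$, and $b_0,\dots,b_{J-1}\in\R^d$, the recursion
\[
v_{j+1}=e^{\mu}\Phi_1'(\Phi_j(z))\,v_j+b_j
\]
has a solution with $\max|v_j|\le C\max|b_j|$. The set $D$ is \emph{attainable} if $Q$ is positive definite on $D$ and, for all large $n$, $\Pr[|x_n-z|\le n^{-1/2}]>0$ for every $z$ in a fixed neighbourhood of $D$.
\end{define}

Small neighbourhoods of any equilibrium or periodic orbit, however degenerate, are regular. So are small neighbourhoods of any hyperbolic set, and so is all of $\Delta$ for a structurally stable urn process (Lemma \ref{Lex}). If $f$ maps the interior of $\Delta$ into itself, every compact subset of the interior is attainable.

Fix $m\le N$. Say that a path $(x_n)_{m\le n\le N}$ \emph{follows $z$ from time $k$} if
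\[
|x_n-\Phi_{\ln n}(z)|\le n^{-\mu},\qquad k\le n\le N .
\]
For a Borel set $\cA$ of paths, let $\cA_k^+$ be the set of $z$ that some path in $\cA$ follows from time $k$. Let $\cA^-$ be the set of $z$ such that $\Phi_t(z)\in D$ for $0\le t\le\ln N$, and every path that follows $z$ from time $m$ belongs to $\cA$.

\begin{theorem}\label{T2}
Let $D$ be regular, with $Q$ positive definite on $D$. There is $c>0$, and for each large $m$ a constant $C_m$, such that the following hold for all $N\ge m$ and all $\cA$.

\textup{(i)} If the paths in $\cA$ stay in $D$, then
\begin{equation}\label{upper}
\Pr[\cA]\le C_m\Bigl(\sum_{k=m}^Ne^{-k^c}\vol(\cA_k^+)+e^{-N^c}\Bigr).
\end{equation}

\textup{(ii)} If $D$ is attainable, then $\Pr[\cA]\ge\vol(\cA^-)/C_m$.
\end{theorem}

The constants do not depend on $N$, although $\Pr[\cA]$ may be an arbitrarily large negative power of $N$. The weight $e^{-k^c}$ is the price of an abnormal jump near time $k$, after which the process starts afresh.

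For a set $U$, let $\cS_N$ be the event that $x_n\in U$ for all $m\le n\le N$. Suppose for instance that $d=1$, that $F(x)=x^{2r+1}$ near an attainable point $0$, with $r\ge1$, and that $U$ is a small interval around $0$. The orbits that stay in $U$ up to time $t$ start in an interval of length $\asymp t^{-1/2r}$, so Theorem \ref{T2} gives $\Pr[\cS_N]\asymp(\ln N)^{-1/2r}$. For hyperbolic sets it gives the following.

\begin{corollary}\label{C1}
Let $\gL$ be an attainable basic set, $U$ a small neighbourhood of it, and $m$ large. Then
\[
\Pr[\cS_N]=N^{P(\gL)+o(1)} .
\]
Conditioned on $\cS_N$, the measure $(\ln N)^{-1}\sum_{n=m}^Nn^{-1}\delta_{x_n}$ converges weakly, in probability, to the unique measure $\nu_\gL$ attaining \eqref{pressure}.
\end{corollary}

The closest earlier results that I know are these. Orbits that shadow a stochastic approximation appear in work of Bena\"im and Hirsch \cite{B96,B99}, where the statements are almost sure ones. For random perturbations of a fixed small size, Kifer \cite{K2} showed that the escape rate from a hyperbolic set tends to the one given by the pressure as the noise is removed. Bakhtin and Chen \cite{BC} found polynomial exit tails for small-noise diffusions near a repelling equilibrium. The corresponding estimates for volume are due to Bowen and Ruelle \cite{BR}, Young \cite{Y} and Kifer \cite{K1}, and we use them as stated in Appendix \ref{App}.

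Finally we look at an equilibrium $p$ on the scale of the noise. Put
\[
Y_n=\sqrt n\,(x_n-p),\qquad B=F'(p)+\tfrac12I,
\]
and suppose that $B$ has no eigenvalue on the imaginary axis. Let $\lambda$ be the sum of the positive real parts of its eigenvalues. There is a matrix $M\ge0$, constructed in \S\ref{sec:cond}, such that
\begin{equation}\label{ric}
B\T M+MB=MQ(p)M,
\end{equation}
and $\widehat B=B-Q(p)M$ has the eigenvalues of $B$, with those in the right half-plane reflected into the left. Let $Z$ be the stationary Ornstein--Uhlenbeck process
\[
\dd Z_s=\widehat BZ_s\dd s+Q(p)^{1/2}\dd W_s,\qquad s\in\R .
\]
Let $\pi$ be the density of $Z_0$, and put $h(y)=\exp(-y\T My/2)$.

\begin{theorem}\label{T3}
Let $p$ be attainable, $U$ a small neighbourhood of $p$, and $m$ large. There is a constant $C_*>0$ such that the following hold as $N\to\infty$.

\textup{(i)} For each $R>0$,
\[
\Pr[\cS_N,\ |Y_N|\le R]\sim C_*N^{-\lambda}\int_{|y|\le R}\frac{\pi(y)}{h(y)}\dd y .
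\]

\textup{(ii)} For an urn process, if $y_N$ is a possible value of $Y_N$ and $y_N\to y$, then
\[
\Pr[\cS_N,\ Y_N=y_N]\sim C_*N^{-\lambda-d/2}\,\frac{\pi(y)}{h(y)} .
\]

\textup{(iii)} Let $K\to\infty$ with $K=o(N)$. Conditioned on the event in \textup{(i)} or in \textup{(ii)}, the process $(Y_{\lfloor Ke^s\rfloor})_{s\in\R}$ converges in distribution to $Z$.

\textup{(iv)} Conditioned on the event in \textup{(ii)}, the process $(Y_{\lfloor Ne^s\rfloor})_{s<0}$ converges in distribution to $Z$ conditioned on $Z_0=y$.
\end{theorem}

Convergence of processes is locally uniform throughout. Remark 1.5 of \cite{JSS} asks for the conditional limit law in \eqref{power} when $0<\alpha<1$. We obtain it on the open time interval for all $\alpha\ne\frac12$. It turns out that $\alpha$ and $1-\alpha$ give the same limit.

\begin{corollary}\label{C2}
In \eqref{power}, let $\alpha>0$ with $\alpha\ne\frac12$, and put $\beta=\max(\alpha,1-\alpha)$. Let $\Delta_k$ be the difference between the two urns at time $k$. Then
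\[
\Pr[\Delta_{2n}=0]\sim C_\alpha\,n^{-\max(\alpha,1/2)} .
\]
Conditioned on $\Delta_{2n}=0$, the process $(n^{-1/2}\Delta_{\lfloor2nt\rfloor})_{0<t<1}$ converges in distribution to the centred Gaussian process with covariance
\begin{equation}\label{cov}
\frac2{2\beta-1}\,s^\beta\bigl(t^{1-\beta}-t^\beta\bigr),\qquad s\le t .
\end{equation}
\end{corollary}

Theorem \ref{T2} is proved in \S\S\ref{sec:gauss}--\ref{sec:lower}, and Theorem \ref{T1} and Corollary \ref{C1} in \S\ref{sec:vol}. The rest is proved in \S\ref{sec:cond}, which uses only Lemma \ref{Lclt} from the earlier sections. We write $C$ and $c$ for positive constants that may change from line to line.

\begin{remark}
Several cases are not treated. I have no replacement for Theorem \ref{T2} when regularity fails, as it can at a heteroclinic cycle. Theorem \ref{T3} leaves out eigenvalues of $B$ on the imaginary axis, where logarithmic corrections are to be expected. It would also be interesting to find exact asymptotics in Corollary \ref{C1} for chaotic $\gL$.
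\end{remark}

\section{Gaussian Approximations}\label{sec:gauss}

Our events have polynomially small probability, so an approximation with a small additive error is of no use over the whole time range. We use one only over a bounded interval of $\ln n$, and then turn it into a multiplicative estimate. Define
\[
\Sigma_t(y)=\int_0^te^{-s}\,\Phi_{t-s}'(\Phi_sy)\,Q(\Phi_sy)\,\Phi_{t-s}'(\Phi_sy)\T\dd s .
\]

\begin{lemma}\label{Lclt}
Let $n\le n'$ with $t=\ln(n'/n)$ bounded. For all $u>0$,
\begin{equation}\label{azuma}
\Pr\Bigl[\max_{n\le i\le n'}|x_i-\Phi_{\ln(i/n)}(x_n)|>un^{-1/2}\Bigm|\cF_n\Bigr]\le Ce^{-cu^2}.
\end{equation}
If $G$ is $N(0,\Sigma_t(x_n))$ given $\cF_n$, then for all $\psi\in C^3$,
\begin{equation}\label{lind}
\Bigl|\E\bigl[\psi\bigl(\sqrt n\,(x_{n'}-\Phi_t(x_n))\bigr)-\psi(G)\bigm|\cF_n\bigr]\Bigr|\le Cn^{-1/2}\|\psi\|_{C^3}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\cF_n$, and put $\bar x_i=\Phi_{\ln(i/n)}(x_n)$ and $e_i=x_i-\bar x_i$. By Gronwall's inequality,
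\[
\max_i|e_i|\le C\max_i\Bigl|\sum_{l=n+1}^i\xi_l/l\Bigr|+C/n .
\]
Azuma's inequality now gives \eqref{azuma}, and hence $\E|e_i|^2\le C/n$. Next,
\[
e_{i+1}=\Bigl(I+\frac{F'(\bar x_i)}{i+1}\Bigr)e_i+\frac{\xi_{i+1}}{i+1}+O\bigl(|e_i|^2/n+n^{-2}\bigr).
\]
Therefore $\sqrt n\,e_{n'}=\sum_iM_i\xi_{i+1}+r$, where $\E|r|\le Cn^{-1/2}$ and
\[
M_i=\frac{\sqrt n}{i+1}\Phi'_{\ln(n'/i)}(\bar x_i)+O(n^{-3/2})
\]
is $\cF_n$-measurable. Following Lindeberg, replace the $\xi_{i+1}$ one at a time, starting from the last, by independent $N(0,Q(\bar x_i))$ vectors. By Taylor's formula, each replacement costs at most
\[
C\|\psi\|_{C^3}\bigl(n^{-1}\E|Q(x_i)-Q(\bar x_i)|+n^{-3/2}\bigr)\le Cn^{-3/2}\|\psi\|_{C^3}.
\]
Finally, $\sum_iM_iQ(\bar x_i)M_i\T=\Sigma_t(x_n)+O(1/n)$.
\end{proof}

Let $D$ and $\mu$ be as in Theorem \ref{T2}. Put $n_j=\lceil e^j\rceil$, $\sigma_j=e^{-j/2}$ and $\rho=1/(d+4)$. Choose $\eta>0$ with $d\eta\le\rho/2$ and $(1-\eta)/2>\mu$. Say that \emph{block $j$ is calm} if
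\[
|x_n-\Phi_{\ln(n/n_j)}(x_{n_j})|\le\sigma_j^{1-\eta},\qquad n_j\le n\le n_{j+1}.
\]
By \eqref{azuma}, for large $j$,
\begin{equation}\label{calm}
\Pr[\text{block $j$ is not calm}\mid\cF_{n_j}]\le\exp(-e^{cj}).
\end{equation}

The process may live on a lattice, so we smooth it. Let $u_j$ be independent of each other and of the process, with a common smooth density of compact support. Put
\[
y_j=x_{n_j}+\sigma_j^{1+\rho}u_j,\qquad \cG_j=\cF_{n_j}\vee\sigma(u_i:i\le j).
\]
The matrix $\Sigma_1$ is $C^2$, and positive definite near $D$. Choose an invertible matrix function $S$ that is $C^2$, is constant outside a compact set, and satisfies $SS\T=\Sigma_1$ near $D$. Define $\zeta_j$ by
\begin{equation}\label{chain}
y_{j+1}=\Phi_1(y_j)+\sigma_jS(y_j)\zeta_j .
\end{equation}

\begin{lemma}\label{Lsand}
There are nonrandom functions $g_j^\pm\ge0$, vanishing for $|\zeta|>C\sigma_j^{-\eta}$ and with $\int g_j^\pm=1+O(\sigma_j^{\rho/2})$, such that
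\[
g_j^-(\zeta)\dd\zeta\le\Pr[\text{block $j$ is calm},\ \zeta_j\in\mathrm d\zeta\mid\cG_j]\le g_j^+(\zeta)\dd\zeta
\]
whenever $j$ is large and $y_j$ lies in a fixed small neighbourhood of $D$. Moreover, $g_j^-$ converges uniformly to the standard normal density $g$.
\end{lemma}

\begin{proof}
Integrating out $u_{j+1}$ expresses the conditional density of $\zeta_j$ at a point as an expectation of the kind in \eqref{lind}. Here $\psi$ is a smoothing kernel of width $\asymp\sigma_j^\rho$, so $\|\psi\|_{C^3}\le C\sigma_j^{-\rho(d+3)}$, and the error in \eqref{lind} is $O(\sigma_j^\rho)$. The smoothing changes a Gaussian density by $O(\sigma_j^\rho)$. So do the replacement of $x_{n_j}$ by $y_j$ and the rounding of $e^j$. The conditional density is therefore $g+O(\sigma_j^\rho)$, uniformly.

By \eqref{calm}, restricting to a calm block changes the density by at most $C\sigma_j^{-\rho d}\exp(-e^{cj})$. On a calm block, $|\zeta_j|\le C\sigma_j^{-\eta}$. We may thus take
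\[
g_j^+=(g+C\sigma_j^\rho)\mathbf 1\{|\zeta|\le C\sigma_j^{-\eta}\},\qquad g_j^-=(g-C\sigma_j^\rho)^+ .\qedhere
\]
\end{proof}

The errors $\sigma_j^{\rho/2}$ are summable. So, up to a bounded factor, we may treat the $\zeta_j$ as independent of each other and of the starting point. Once they are fixed, \eqref{chain} is a small deterministic perturbation of $\Phi_1$.

\section{Removing the Noise}\label{sec:transport}

We show that the orbits of such a perturbation can be moved onto true orbits with little change in volume. First we need a stable form of Definition \ref{Dreg}. For matrices $A_k,\dots,A_{J-1}$, define an operator on sequences $v_k,\dots,v_J$ by
\[
(\cD v)_j=v_{j+1}-A_jv_j,\qquad k\le j<J .
\]

\begin{lemma}\label{Lop}
Let $D$ be regular. There are $\delta,C>0$ with the following property. Suppose that $y_k,\dots,y_J$ are within $\delta$ of $D$, that $|y_{j+1}-\Phi_1(y_j)|<\delta$, and that $\|A_j-e^\mu\Phi_1'(y_j)\|<\delta$. Then $\cD\cD\T$ is invertible, and its inverse has norm at most $C$ on $\ell^\infty$. In particular, a neighbourhood of $D$ is regular.
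\end{lemma}

\begin{proof}
For a true orbit in $D$, with $A_j=e^\mu\Phi_1'(y_j)$, regularity and duality give $\|u\|_1\le C\|\cD\T u\|_1$. If $u$ is supported on $L$ consecutive indices, it follows that
\begin{equation}\label{local}
\|u\|_2\le C\sqrt L\,\|\cD\T u\|_2 .
\end{equation}
Given $L$, take $\delta$ small. By compactness, any $L+1$ consecutive $y_j$ are then close to a true orbit segment in $D$. So \eqref{local} holds for our $\cD$ too, with $C$ doubled.

Choose functions $\chi_a$ of $j$, each supported on $L$ consecutive indices and with Lipschitz constant $C/L$, such that $\sum_a\chi_a^2=1$ and the supports have bounded overlap. For any $u$,
\[
\|u\|_2^2=\sum_a\|\chi_au\|_2^2\le CL\sum_a\|\cD\T(\chi_au)\|_2^2\le CL\bigl(\|\cD\T u\|_2^2+L^{-2}\|u\|_2^2\bigr).
\]
Fixing $L$ large gives $cI\le\cD\cD\T\le CI$. Now
\[
(\cD\cD\T)^{-1}=C^{-1}\sum_{r\ge0}(I-\cD\cD\T/C)^r,
\]
and the $r$th term has block bandwidth $r$ and $\ell^2$ norm at most $(1-c/C)^r$. The entries of the inverse therefore decay exponentially away from the diagonal, which gives the $\ell^\infty$ bound. The last claim follows by taking $v=\cD\T(\cD\cD\T)^{-1}b$.
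\end{proof}

Given maps $b_j:\R^d\to\R^d$ and $s\in[0,1]$, the \emph{$s$-orbit} of $a$ is the sequence with $y_k=a$ and
\[
y_{j+1}=\Phi_1(y_j)+s\,b_j(y_j),\qquad k\le j<J .
\]

\begin{lemma}\label{Lmove}
Let $D$ be regular. There are an open neighbourhood $D'$ of $D$ and constants $\eps_0,C$ with the following property, for all $0\le k\le J$. Suppose that
\begin{equation}\label{small}
\|b_j\|_{C^2}\le\eps e^{-\mu j}\quad(k\le j<J),\qquad\eps\le\eps_0 .
\end{equation}
For $s\in\{0,1\}$, let $G_s$ be the set of points whose $s$-orbit stays in $D'$. Then there is an injective $C^1$ map $T_s:G_s\to\R^d$, with Jacobian in $[\frac12,2]$, such that the $(1-s)$-orbit of $T_s(a)$ is within $C\eps e^{-\mu j}$ of the $s$-orbit of $a$ at each time $j$.
\end{lemma}

\begin{proof}
Let $D'$ be the $\delta/2$-neighbourhood of $D$. We work on the open set of sequences $y=(y_k,\dots,y_J)$ allowed in Lemma \ref{Lop}. Put
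\[
H^s(y)_j=y_{j+1}-\Phi_1(y_j)-s\,b_j(y_j),\qquad b(y)_j=b_j(y_j).
\]
Let $W$ multiply the $j$th term of a sequence by $e^{\mu j}$. Then $\cD=e^\mu W(H^s)'(y)W^{-1}$ is the operator of Lemma \ref{Lop}, with $A_j=e^\mu(\Phi_1+sb_j)'(y_j)$. Define a vector field on the space of sequences by
\[
V^s(y)=W^{-1}\cD\T(\cD\cD\T)^{-1}\,e^\mu W\,b(y).
\]
It is $C^1$, and $(H^s)'V^s=b$. Hence $H^s(y(s))$ is constant along solutions of $\dot y=V^s(y)$.

By Lemma \ref{Lop} and \eqref{small}, $|V_j^s|\le C\eps e^{-\mu j}$. If $\eps_0$ is small, the solution through a $0$-orbit or $1$-orbit in $D'$ therefore exists for all $s\in[0,1]$. It consists of $s$-orbits, and its $j$th term moves by at most $C\eps e^{-\mu j}$. Let $T_s(a)$ be the first term of the orbit reached at the other end of $[0,1]$. This map is $C^1$ and injective.

It remains to bound the Jacobian. The change of variables $y\mapsto(y_k,H^s(y))$ is triangular with determinant $1$. In these variables the flow of $V^s$ leaves the second component fixed. So the Jacobian of $T_s$ equals that of the flow on the whole space of sequences, which is
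\[
\exp\Bigl(\pm\int_0^1\operatorname{div}V^s\dd s\Bigr).
\]
Differentiate with respect to one coordinate of $y_j$. The derivative of $\cD$ has a single nonzero block, of norm at most $C$, and the derivative of $Wb$ has norm at most $C\eps$. By Lemma \ref{Lop}, the derivative of $WV^s$ has $\ell^\infty$ norm at most $C\eps$. Thus $\|\partial V^s_j/\partial y_j\|\le C\eps e^{-\mu j}$, and $|\operatorname{div}V^s|\le C\eps$ however large $J$ is. Take $C\eps_0\le\ln2$.
\end{proof}

\begin{remark}
Comparing volumes by integrating a vector field is Moser's device \cite{Mo}. Near a hyperbolic set, the bound on the Jacobian is a finite-time relative of the absolute continuity of stable holonomies \cite{AS}. The proof above uses no invariant splitting, and so it also applies to orbits that pass between basic sets with different unstable dimensions.
\end{remark}

\begin{lemma}\label{Lex}
Every equilibrium, periodic orbit and compact hyperbolic set has a regular neighbourhood. For a structurally stable urn process, a compact neighbourhood of $\Delta$ is regular with every sufficiently small exponent $\mu$.
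\end{lemma}

\begin{proof}
In the first three cases, we can choose $\mu$ so that $e^{\mu t}\Phi_t'$, over the set in question, has a continuous invariant splitting into a uniformly contracted and a uniformly expanded part. For an equilibrium or periodic orbit, only finitely many values of $\mu$ must be avoided. For a hyperbolic set any small $\mu$ will do, and the flow direction belongs to the expanded part. Solve the contracted part of the recursion forwards from $0$ and the expanded part backwards from $0$. This shows that the set is regular, and Lemma \ref{Lop} gives a regular neighbourhood.

In the last case, extend $f$ to $\R^d$ with values in the interior of $\Delta$, and constant far away. Then $f(x)-x$ extends to a vector field on the sphere with a source at infinity. It satisfies Axiom A and strong transversality, and every convex neighbourhood of $\Delta$ is forward invariant. Write $z_j=\Phi_j(z)$. By (A5) of the appendix, we can solve
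\[
v_{j+1}=\Phi_1'(z_j)v_j+b_j+s_jF(z_{j+1})
\]
with $|v_j|,|s_j|\le C\max|b_j|$. By iteration, the same holds with $e^\mu\Phi_1'$ in place of $\Phi_1'$ when $\mu$ is small. Put $\tau_J=0$ and $\tau_j=e^{-\mu}(\tau_{j+1}+s_j)$. Since $\Phi_1'(z_j)F(z_j)=F(z_{j+1})$, the sequence $v_j+\tau_jF(z_j)$ is the bounded solution required in Definition \ref{Dreg}.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

In this section and the next, $J$ is defined by $n_J\le N<n_{J+1}$. We shrink $D'$ so that Lemma \ref{Lsand} applies in it, and we fix a small $\eps\le\eps_0$. For vectors $|\zeta_j|\le C\sigma_j^{-\eta}$, the maps
\begin{equation}\label{bj}
b_j(y)=\sigma_jS(y)\zeta_j
\end{equation}
satisfy \eqref{small} for large $j$, because $(1-\eta)/2>\mu$. Suppose that blocks $k,\dots,J$ are calm and that
\begin{equation}\label{close}
|y_j-\Phi_j(z)|\le C\eps e^{-\mu j},\qquad k\le j\le J .
\end{equation}
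If $\eps$ is small enough and $k$ is large, the path then follows $z$ from time $n_k$.

\begin{proof}[Proof of Theorem \ref{T2}\textup{(i)}]
Let $k_0$ be the least index with $n_{k_0}\ge m$. By enlarging $C_m$ we may assume that $k_0\le J$. The probability that block $J$ is not calm is at most $e^{-N^c}$. Otherwise, let $k\ge k_0$ be least such that blocks $k,\dots,J$ are calm.

If $k>k_0$, then block $k-1$ is not calm, and this has probability at most $\exp(-e^{c(k-1)})$. Given $\cF_{n_k}$, the vector $y_k$ has density at most $e^{Ck}$. On $\cA$, all the $y_j$ lie in $D'$. Applying Lemma \ref{Lsand} successively, we find that the law of $(y_k,\zeta_k,\dots,\zeta_{J-1})$, restricted to $\cA$ and to this value of $k$, has density at most
\[
C_m\exp(-e^{ck})\prod_{j=k}^{J-1}g_j^+(\zeta_j).
\]

Fix the $\zeta_j$, and apply Lemma \ref{Lmove} to the maps \eqref{bj}. The point $z=\Phi_{-k}(T_1(y_k))$ satisfies \eqref{close}, so it belongs to $\cA^+_{n_k}$. The possible values of $y_k$ therefore lie in a set of volume at most
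\[
2\vol\bigl(\Phi_k(\cA^+_{n_k})\bigr)\le Ce^{Ck}\vol(\cA^+_{n_k}).
\]
Integrate over the $\zeta_j$, using $\prod_j\int g_j^+\le C$, and sum over $k$. After decreasing $c$, this is \eqref{upper}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(ii)}]
Choose $k$ with $n_k\le m<n_{k+1}$. Let $D''$ be a small compact neighbourhood of $D$, and choose a finite $\sigma_{k-1}$-net in it. By attainability, $x_{n_{k-1}}$ has positive probability of being within $\sigma_{k-1}$ of any given point of the net. On that event, Lemma \ref{Lsand} bounds the density of $y_k$ from below on a ball of radius $C\sigma_{k-1}$ around the image of the net point, for any fixed $C$ if $m$ is large. Hence the law of $y_k$ is at least $c_m>0$ times Lebesgue measure on $\Phi_1(D'')$.

Fix $\zeta_k,\dots,\zeta_{J-1}$ in the supports of the $g_j^-$, and apply Lemma \ref{Lmove} to \eqref{bj} with $s=0$. The set $T_0(\Phi_k(\cA^-))$ has volume at least $\frac12e^{-Ck}\vol(\cA^-)$. For large $m$ it is contained in $\Phi_1(D'')$. The $1$-orbit of each of its points stays in $D'$ and satisfies \eqref{close} for some $z\in\cA^-$.

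By Lemma \ref{Lsand}, the probability that blocks $k,\dots,J-1$ are calm and $(y_k,\dots,y_J)$ is one of these orbits is therefore at least
\[
\tfrac12c_me^{-Ck}\vol(\cA^-)\prod_{j\ge k}\int g_j^- .
\]
The product is positive. Block $J$ is also calm with conditional probability at least $\frac12$. The path then follows a point of $\cA^-$ from time $m$, and so it belongs to $\cA$.
\end{proof}

\section{Analysis of the Volumes}\label{sec:vol}

\begin{proof}[Proof of Corollary \ref{C1}]
Take a regular $D$ containing $U$, and neighbourhoods $U^-\Subset U\Subset U^+$ of $\gL$ to which (A1) applies. Let $\cA$ be the set of paths that stay in $U$. For large $m$, the set $\cA^-$ contains every $z$ whose orbit stays in $U^-$ up to time $\ln N$. If $z\in\cA_k^+$, the orbit of $\Phi_{\ln k}(z)$ stays in $U^+$ for time $\ln(N/k)$. By (A1), for each $\gamma>0$,
\[
\vol(\cA^-)\ge N^{P(\gL)-o(1)},\qquad \vol(\cA_k^+)\le C_\gamma k^C(N/k)^{P(\gL)+\gamma}.
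\]
Theorem \ref{T2} gives the first claim.

For the second, add to $\cA$ the requirement that the empirical measure lie outside a given neighbourhood of $\nu_\gL$. Let $\gamma$ be small. If $k\le N^\gamma$ and $z\in\cA_k^+$, the time average along the orbit of $\Phi_{\ln k}(z)$ lies outside a smaller neighbourhood. By (A2), the corresponding terms of \eqref{upper} add up to $O(N^{P(\gL)-c})$. The terms with $k>N^\gamma$ are smaller than any power of $N$.
\end{proof}

From now on in this section the urn process is structurally stable, and $D$ is a compact convex neighbourhood of $\Delta$ as in Lemma \ref{Lex}. We apply Lemma \ref{Lmove} with constant maps $b_j$, in order to cut and to join orbits.

\begin{lemma}\label{Lvu}
For closed $E$,
\[
\limsup_{t\to\infty}\frac1t\ln\vol\{z\in D:\Phi_t(z)\in E\}\le-\inf_EI .
\]
\end{lemma}

\begin{proof}
Fix small disjoint neighbourhoods $U_\gL$ of the basic sets. By (A4), an orbit segment in $D$ of length $t$ that ends in $E$ can be cut at integer times into a bounded number of pieces. Each piece either has bounded length, or stays in some $U_\gL$ for which $\overline{W^u(\gL)}$ meets $E$. If there is no such $\gL$, the volume is zero for large $t$.

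There are $t^{O(1)}$ possible itineraries of this kind. Fix one, with $q$ cuts, and let $G$ be the set of points that realize it. At the $q$ cuts let the $b_j$ be constant vectors $\beta_1,\dots,\beta_q$ of norm at most $\eps e^{-\mu t}$, and let the other $b_j$ vanish. By Lemma \ref{Lmove}, for each choice of the $\beta_i$, there is a set of points $a$ of volume at least $\frac12\vol(G)$ whose $1$-orbits realize the itinerary with slightly larger neighbourhoods.

Integrate over the $\beta_i$. The map from $(a,\beta_1,\dots,\beta_q)$ to the starting points of the $q+1$ pieces is triangular with determinant $1$, and each piece is a true orbit. Applying (A1) to each long piece gives
\[
\tfrac12\vol(G)\,(c\eps e^{-\mu t})^{dq}\le\exp\bigl((-\inf_EI+o(1))\,t\bigr).
\]
Since $\mu$ can be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{lemma}\label{Lvl}
If the open set $O$ meets $W^u(\gL)$, then for every neighbourhood $U$ of $\gL$,
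\[
\liminf_{t\to\infty}\frac1t\ln\vol\{z\in U:\Phi_t(z)\in O\}\ge P(\gL).
\]
\end{lemma}

\begin{proof}
Choose open sets $O''\Subset O'\Subset O$ that meet $W^u(\gL)$. Put $J=\lceil t\rceil$ and $\delta=\eps e^{-\mu J}$, with $\mu$ and $\eps$ small. The constants $C$ below do not depend on $\mu$.

Let $G$ be the set of points whose orbits stay in a small neighbourhood $U^-\Subset U$ of $\gL$ up to time $J+C\ln(1/\delta)$. By (A1),
\[
\vol(G)\ge\exp\bigl((P(\gL)-C\mu-o(1))\,t\bigr).
\]
By (A3), $\Phi_J(a)$ is within $\delta/3$ of $\gL$ for each $a\in G$.

The strong unstable disc of radius $\delta/3$ at a point of $\gL$ grows to a fixed size within time $C\ln(1/\delta)$. By (A3) and compactness, it meets $O''$ after a further bounded time. Hence within distance $\delta$ of $\Phi_J(a)$ there is a ball of radius $\delta^C$ that some $\Phi_s$ maps into $O'$. We may take $s\le C\ln(1/\delta)$, and $s$ a multiple of a fixed small number. There are $O(t)$ such values of $s$. By the pigeonhole principle and Fubini's theorem, there are $s$ and a vector $\beta$ with $|\beta|\le\delta$ such that
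\[
\vol\{a\in G:\Phi_s(\Phi_J(a)+\beta)\in O'\}\ge\exp\bigl((P(\gL)-C\mu-o(1))\,t\bigr).
\]

Apply Lemma \ref{Lmove} up to time $J+\lfloor s\rfloor$, with $b_{J-1}=\beta$ and the other $b_j$ zero. It gives a set, of at least half this volume, of points whose true orbits stay in $U$ up to time $J-1$ and are in $O$ at time $J+s$. Move this set forward by the time $J+s-t$, which is at most $C\mu t+O(1)$. The volume changes by a factor of at most $e^{C\mu t+O(1)}$. Now let $\mu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since there are finitely many basic sets, a closed set $E$ has a closed neighbourhood $E'$ with the same infimum of $I$. Apply \eqref{upper} to the paths in $\Delta$ that end in $E$. If $z\in\cA_k^+$ and $N$ is large, then $\Phi_{\ln k}(z)\in D$ and $\Phi_{\ln N}(z)\in E'$. By Lemma \ref{Lvu}, for any $\gamma<\inf_EI$,
\[
\vol(\cA_k^+)\le C_\gamma k^C(N/k)^{-\gamma}.
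\]
Hence $\Pr[x_N\in E]=O(N^{-\gamma})$.

For the lower bound, let $D_0$ be a compact convex subset of the interior of $\Delta$ that contains a neighbourhood of the convex hull of $f(\Delta)$. It is regular, attainable and forward invariant, and it is a neighbourhood of every basic set. If $O$ meets $\overline{W^u(\gL)}$, then some open $O_1\Subset O$ meets $W^u(\gL)$. For the event $x_N\in O$ with $N$ large, $\cA^-$ contains all $z\in D_0$ with $\Phi_{\ln N}(z)\in O_1$. Apply Theorem \ref{T2}(ii) and Lemma \ref{Lvl}.
\end{proof}

\section{Conditional functional limit laws}\label{sec:cond}

We now prove Theorem \ref{T3}. Write $Q_0=Q(p)$, and let $\tau$ be the first time $n\ge m$ with $x_n\notin U$. Over bounded intervals of $\ln n$, the process $Y$ is close to the diffusion with generator
\[
\mathcal L=By\cdot\nabla+\tfrac12\tr(Q_0\nabla^2).
\]
We use two test functions. One is an eigenfunction of $\mathcal L$, and the other controls the errors that the first one makes.

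\subsection{Two test functions}

Let $\Pi$ be the spectral projection of $B$ onto its unstable subspace $E^u$. Let $B_u$ be the restriction of $B$ to $E^u$, and put $Q_u=\Pi Q_0\Pi\T$. Define
\[
\Gamma=\int_0^\infty e^{-tB_u}Q_ue^{-tB_u\T}\dd t,\qquad M=\Pi\T\Gamma^{-1}\Pi .
\]
Then $B_u\Gamma+\Gamma B_u\T=Q_u$, which gives \eqref{ric} and $\tr(Q_0M)=2\lambda$. The matrix $\widehat B$ agrees with $B$ on the stable subspace, and it induces $-\Gamma B_u\T\Gamma^{-1}$ on the quotient. This is the mirror-image property familiar from linear-quadratic control. Direct calculation gives $\mathcal Lh=-\lambda h$, and the Doob transform of $\mathcal L$ by $h$ is the generator of $Z$.

Since $B$ is hyperbolic, there is a symmetric matrix $H$ with $HB+B\T H<0$, whose quadratic form $q$ is a positive form in $y-\Pi y$ minus a positive form in $\Pi y$. If $U$ is small, then
\begin{equation}\label{cone}
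(x-p)\T H\bigl(F(x)+\tfrac12(x-p)\bigr)\le-c|x-p|^2,\qquad x\in U .
\end{equation}
Apart from being a bounded neighbourhood of $p$, this is all that we require of $U$. For small $\gamma>0$ and then small $\theta>0$, put
\[
w_i(y)=\exp\bigl(\theta q(y)+i\theta\gamma|y|^2\bigr),\qquad i=0,1 .
\]
Then $h/w_0\le e^{-c|y|^2}$ and $w_0/w_1=e^{-\theta\gamma|y|^2}$.

\begin{lemma}\label{Ltwo}
For large $k$ and all $n\ge k\ge m$, on the event $\{\tau>k\}$ and for $i=0,1$,
\begin{align}
\E[w_i(Y_n);\tau>n\mid\cF_k]&\le C(k/n)^\lambda w_i(Y_k),\label{wb}\\
\E[h(Y_n);\tau>n\mid\cF_k]&=(k/n)^\lambda\bigl(h(Y_k)+O(k^{-1/2})w_0(Y_k)\bigr).\label{hb}
\end{align}
Moreover, $n^\lambda\E[h(Y_n);\tau>n]$ converges to a limit $C_*>0$.
\end{lemma}

\begin{proof}
On $\{\tau>n\}$ we have $|Y_n|\le C\sqrt n$ and
\[
Y_{n+1}-Y_n=\frac{\sqrt nF(x_n)+Y_n/2}{n}+\frac{\xi_{n+1}}{\sqrt{n+1}}+O(|Y_n|/n^2)=O(n^{-1/2}).
\]
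The increment of $q+i\gamma|y|^2$ is therefore $O((1+|Y_n|)/\sqrt n)$, which is bounded. By \eqref{cone}, its conditional mean is at most $(C-c|Y_n|^2)/n$. Expanding the exponential, we get for small $\theta$
\begin{align*}
\E[w_i(Y_{n+1})\mid\cF_n]&\le w_i(Y_n)\Bigl(1+\frac{C-c|Y_n|^2}n\Bigr)\\
&\le\Bigl(1-\frac{\lambda+1}n\Bigr)w_i(Y_n)+\frac Cn\,h(Y_n).
\end{align*}

Next, $\sqrt nF(x_n)+Y_n/2=BY_n+O(|Y_n|^2/\sqrt n)$ and $Q(x_n)=Q_0+O(|Y_n|/\sqrt n)$. One step changes $h$ by a bounded factor. So Taylor's formula and $\mathcal Lh=-\lambda h$ give
\[
\E[h(Y_{n+1})\mid\cF_n]=\Bigl(1-\frac\lambda n\Bigr)h(Y_n)+O(n^{-3/2})(1+|Y_n|)^3h(Y_n).
\]
The error is $O(n^{-3/2})w_0(Y_n)$. If $\tau=n+1$, then $|Y_{n+1}|\ge c\sqrt n$, and so $h(Y_{n+1})\le Ce^{-cn}w_0(Y_n)$. Discarding this event therefore keeps the error of the same order.

Let $a_n$ and $b_n$ be $n^\lambda$ times the left-hand sides of \eqref{wb} and \eqref{hb}. We have shown that
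\[
a_{n+1}\le\Bigl(1-\frac1{2n}\Bigr)a_n+\frac Cnb_n,\qquad |b_{n+1}-b_n|\le Cn^{-3/2}a_n .
\]
Over any range $[k,n]$, it follows that $\max a\le a_k+C\max b$ and $\max b\le b_k+Ck^{-1/2}\max a$. For large $k$ this gives $a_n\le Ca_k$, which is \eqref{wb}. Then \eqref{hb} follows by summing the increments of $b_n$, and so does the convergence. For positivity, take $k=m$ in \eqref{hb} and note that $\Pr[|Y_m|\le1]>0$.
\end{proof}

Let $\Psi$ be a bounded functional of paths $(y(s))_{-L_0\le s\le0}$, continuous at almost every path of $Z$, and with $|\Psi|\le Cw_0(y(0))$. Let $\Psi_N$ be its value on the path $Y_{\lfloor Ne^s\rfloor}$, and put $\Theta(\Psi)=\E[\Psi(Z)/h(Z_0)]$.

\begin{lemma}\label{Lpsi}
As $k\to\infty$ and $N/k\to\infty$, uniformly on $\{\tau>k\}$,
\begin{equation}\label{psi}
\E[\Psi_N;\tau>N\mid\cF_k]=(k/N)^\lambda\bigl(\Theta(\Psi)h(Y_k)+o(1)w_1(Y_k)\bigr).
\end{equation}
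Consequently, $N^\lambda\E[\Psi_N;\tau>N]\to C_*\Theta(\Psi)$.
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ vanishes when $|y(0)|$ is large. Fix $\eps>0$, and put $n=\lfloor Ne^{-L}\rfloor$. We claim that, for large $L$ and then large $N$,
\begin{equation}\label{claim}
\bigl|(N/n)^\lambda\E[\Psi_N;\tau>N\mid\cF_n]-\Theta(\Psi)h(Y_n)\bigr|\le\eps w_1(Y_n).
\end{equation}
By \eqref{wb}, the left-hand side is at most $Cw_0(Y_n)$, with $C$ independent of $L$. This proves \eqref{claim} when $|Y_n|\ge R$, for some $R=R(\eps)$.

For $|Y_n|\le R$, the standard diffusion approximation \cite[Chapter 7]{EK} applies on the interval of length $L$, uniformly in the past, and the probability of leaving $U$ tends to $0$. By the Doob transform, the first term in \eqref{claim} is thus
\[
h(Y_n)\,\E\bigl[\Psi(Z)/h(Z_0)\bigm|Z_{-L}=Y_n\bigr]+o(1).
\]
Since $\widehat B$ is stable, this conditional expectation tends to $\Theta(\Psi)$ as $L\to\infty$, uniformly for $|Y_n|\le R$. This proves the claim.

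Take the expectation of \eqref{claim} given $\cF_k$, and use Lemma \ref{Ltwo}, to obtain \eqref{psi}. Comparing \eqref{psi} with \eqref{wb} shows that $\int w_1\pi/h<\infty$. Since $w_0/w_1\to0$ at infinity, \eqref{psi} now extends to all $\Psi$ by truncation. For the last assertion, take $k=\lfloor\sqrt N\rfloor$ and take expectations.
\end{proof}

\subsection{Single lattice points}

Let $p_s(u,y)$ be the transition density of $\mathcal L$.

\begin{lemma}\label{Llocal}
Consider an urn process, with $y_N\to y$ as in Theorem \ref{T3}. Fix $s>0$, put $k=\lfloor Ne^{-s}\rfloor$, and let $\theta$ be small. For every $r$, uniformly on $\{\tau>k\}$,
\begin{equation}\label{llt}
N^{d/2}\Pr[Y_N=y_N,\tau>N\mid\cF_k]=p_s(Y_k,y)+o(1)w_1(Y_k)+O(N^{-r}).
\end{equation}
\end{lemma}

\begin{proof}
Put $l=\lfloor N^{1-\kappa}\rfloor$ and $n=N-l$, where $\kappa>0$ is small. Let $\psi_N(u)$ be the density of $N(\sqrt{n/N}\,u,(l/N)Q_0)$ at $y_N$. We first show that, on $\{\tau>n\}$,
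\begin{equation}\label{last}
N^{d/2}\Pr[Y_N=y_N,\tau>N\mid\cF_n]=(1+o(1))\psi_N(Y_n)+O(N^{-r}).
\end{equation}
If $|Y_n|\ge|y|+1$, both sides are $O(N^{-r})$, by Azuma's inequality and $|F(x)|\le C|x-p|$. Otherwise, compare the last $l$ draws with independent draws having the probabilities $f(p)=p$. Under either law, outside an event of probability $O(N^{-r-d})$, we have $|x_i-p|\le CN^{-1/2}$ throughout. The logarithm of the likelihood ratio is then a martingale with $l$ increments of size $O(N^{-1/2})$, plus a drift $O(l/N)$. So it is $o(1)$ outside another event of probability $O(N^{-r-d})$. The local limit theorem for the multinomial distribution now gives \eqref{last}.

It remains to average $\psi_N(Y_n)$ given $\cF_k$. Suppose that $|Y_k|^2\le a\ln N$. Leaving $U$ then has negligible probability. We have $\|\psi_N\|_{C^3}\le CN^{(d+3)\kappa/2}$. For small $\kappa$, \eqref{lind} and linearization of the flow at $p$ give
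\[
\E[\psi_N(Y_n)\mid\cF_k]=p^{(N)}(Y_k)+O(N^{-1/4}).
\]
Here $p^{(N)}(u)$ is the average of $\psi_N$ under the diffusion started at $u$. It converges uniformly to $p_s(u,y)$, and it is at most $Ce^{-c|u|^2}$. If $\theta$ and $a$ are small, all the errors are $o(1)w_1(Y_k)$.

Finally, suppose that $|Y_k|^2>a\ln N$. Since $\psi_N\le CN^{d\kappa/2}w_0+O(N^{-r})$, \eqref{wb} bounds the average by $CN^{d\kappa/2}w_0(Y_k)+O(N^{-r})$. If $\kappa$ is small compared with $a\theta\gamma$, the first term is $o(1)w_1(Y_k)$, and so is $p_s(Y_k,y)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Part (i) is Lemma \ref{Lpsi} with $\Psi=\mathbf 1\{|y(0)|\le R\}$.

The transition density of $Z$ is $e^{\lambda s}p_s(u,y)h(y)/h(u)$. Let $\Psi'$ be a bounded continuous functional of the path on a compact subinterval of $(-\infty,-s]$, and let $\Psi_N'$ be its value on $Y_{\lfloor Ne^\cdot\rfloor}$. By Lemma \ref{Llocal}, and Lemma \ref{Lpsi} applied at time $\lfloor Ne^{-s}\rfloor$,
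\begin{align*}
N^{\lambda+d/2}\,\E[\Psi'_N;Y_N=y_N,\tau>N]
&\to C_*e^{\lambda s}\,\E\Bigl[\Psi'(Z)\frac{p_s(Z_{-s},y)}{h(Z_{-s})}\Bigr]\\
&=C_*\frac{\pi(y)}{h(y)}\,\E[\Psi'(Z)\mid Z_0=y].
\end{align*}
This proves (ii) and (iv).

For (iii), let $\Psi'$ be a bounded continuous functional of $Y_{\lfloor Ke^s\rfloor}$ for $|s|\le L$, and put $k=\lfloor Ke^L\rfloor$. By \eqref{psi}, preceded by \eqref{llt} in case (ii), the conditional probability of our event given $\cF_k$ is a nonrandom multiple of $h(Y_k)+o(1)w_1(Y_k)$ on $\{\tau>k\}$, up to a negligible term. So the conditional mean of $\Psi'$ is
\[
\frac{\E[\Psi'h(Y_k);\tau>k]}{\E[h(Y_k);\tau>k]}+o(1).
\]
By Lemma \ref{Lpsi}, this tends to $\E\Psi'(Z)$. \qed

\subsection{Proof of Corollary \ref{C2}}

Here $p=\frac12$, $B=\alpha-\frac12$, $Q_0=\frac14$ and $\lambda=(\alpha-\frac12)^+$. The function $f$ may fail to be smooth at $0$ and $1$. But the proof of Theorem \ref{T3} used only that $F$ and $Q$ are bounded, and smooth near $p$.

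Let $\alpha>\frac12$. If $2x-1=\tanh r$, then $2f(x)-1=\tanh\alpha r$. Therefore
\[
(x-\tfrac12)(f(x)-\tfrac12)\ge\min(\alpha,1)(x-\tfrac12)^2 ,
\]
and \eqref{cone} holds with $H=-1$ on all of $[0,1]$. We may take $U=[0,1]$, and then $\cS_N$ is the sure event.

Let $\alpha<\frac12$, and take $U$ small. In the continuous time embedding \cite{Da}, an urn acquires its $j$th ball at time $\sum_{i<j}E_i/i^\alpha$, where the $E_i$ are independent exponential variables. If $x_n\notin U$, one urn acquires its $(\frac12+c)n$th ball before the other acquires its $(\frac12-c)n$th. By Bernstein's inequality, this has probability at most $C\exp(-cn^{1-\alpha})$. Put $k=\lfloor N/e\rfloor$. By \eqref{last} and \eqref{lind}, the conditional probability of a tie at time $N$, given $\cF_k$, is at most $CN^{-1/2}$ when $x_k\in U$. So the probability that a tie occurs and $\cS_N$ fails is at most $(\eps_m+o(1))N^{-1/2}$, where $\eps_m\to0$ as $m\to\infty$. Also $C_*=\Pr[\tau=\infty]\to1$, since $h=1$. Letting $m\to\infty$ removes the restriction to $\cS_N$.

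In both cases, Theorem \ref{T3}(ii) with $N=2n$ gives the probability of a tie. Further, $\widehat B=\frac12-\beta$, so
\[
\E[Z_sZ_{s'}]=\frac{e^{-(\beta-1/2)|s-s'|}}{4(2\beta-1)} .
\]
Since $\Delta_k=2\sqrt k\,Y_k$, Theorem \ref{T3}(iv) shows that the limit process is $2\sqrt{2t}\,Z_{\ln t}$ conditioned on $Z_0=0$. For $s\le t$ its covariance is
\[
\frac{2\sqrt{st}}{2\beta-1}\Bigl((s/t)^{\beta-1/2}-(st)^{\beta-1/2}\Bigr),
\]
which is \eqref{cov}. \qed

\appendix

\section{Facts from hyperbolic dynamics}\label{App}

We collect the known results used above. The vector field is $C^2$, $\gL$ is a basic set, and $U$ is a sufficiently small neighbourhood of $\gL$. For equilibria, (A1)--(A3) are elementary. A general reference is \cite{FH}.

\smallskip\noindent
(A1) \cite{BR,Y} The set of $z$ with $\Phi_s(z)\in U$ for $0\le s\le t$ has volume $e^{(P(\gL)+o(1))t}$ as $t\to\infty$.

\smallskip\noindent
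(A2) \cite{BR,K1} The supremum \eqref{pressure} is attained by a unique measure $\nu_\gL$. Fix a weak neighbourhood of $\nu_\gL$. The points in (A1) for which $t^{-1}\int_0^t\delta_{\Phi_s(z)}\dd s$ lies outside it have volume $O(e^{(P(\gL)-c)t})$, for some $c>0$.

\smallskip\noindent
(A3) \cite{FH} An orbit that stays in $U$ during $[-s,s]$ is within $Ce^{-cs}$ of $\gL$ at time $0$. The local strong unstable discs at points of $\gL$ depend continuously on their centres. The union of the forward images of any one of them is dense in $W^u(\gL)$.

\smallskip\noindent
(A4) \cite{Sm,FH} Assume Axiom A and strong transversality. There are no cycles among the basic sets, and if $W^u(\gL)$ meets $W^s(\gL')$ then $W^u(\gL')\subset\overline{W^u(\gL)}$.

We use two consequences. First, given small disjoint neighbourhoods $U_\gL$, there are smaller ones $U'_\gL$ such that an orbit stays in $U_\gL$ between any two visits to $U'_\gL$. An orbit can spend only a bounded time at a stretch outside all the $U'_\gL$. So every orbit segment consists of at most one sojourn in each $U_\gL$, and pieces of bounded total length. Second, let $E$ be closed, and suppose that there are segments ending in $E$ with arbitrarily long sojourns in $U_\gL$. A subsequence of them converges to a chain of connecting orbits that leads from $\gL$ to a point of $E$. Hence $\overline{W^u(\gL)}$ meets $E$.

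\smallskip\noindent
(A5) A vector field on a closed manifold that satisfies Axiom A and strong transversality is structurally stable \cite{Ro}, and therefore has the Lipschitz shadowing property \cite{Pi}. It is shown in \cite{PPT} that this property implies the following. There is a $C$ such that, for every orbit $z_j=\Phi_j(z)$ and all tangent vectors $b_j$ at $z_{j+1}$ with $|b_j|\le1$, there are scalars $|s_j|\le C$ and tangent vectors $|v_j|\le C$ with
\[
v_{j+1}=\Phi_1'(z_j)v_j+b_j+s_jF(z_{j+1}).
\]

\end{document}
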